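# The universal property of derived $C^\infty$-geometry: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Carchedi and Steffens, the opposite of the $\infty$-category of finitely presented simplicial $C^\infty$-rings is obtained from the category of manifolds by freely adjoining finite limits and retracts while keeping the transverse pullbacks. We give a short proof of this theorem, including its formulation in terms of geometric envelopes. The only homological input is one explicit contracting homotopy, built from a partition of unity.

## 1 Introduction

The aim of this paper is to give a direct proof of the universal property on which derived $C^\infty$-geometry rests. Derived manifolds were introduced by Spivak [Spi10] and described by simplicial $C^\infty$-rings by Borisov and Noel [BN11]. The universal property, which is modelled on Lurie's geometric envelopes [DAGV], was proved by Carchedi and Steffens [CS19] and is the central theorem of Steffens' foundational paper [Ste23]. Related universal properties, in which locality is part of the ambient structure, are due to Macpherson [Mac17] and Pardon [Par24].

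### 1.1 From manifolds to simplicial $C^\infty$-rings

Let $\mathsf{CartSp}\subset\mathsf{Man}$ be the full subcategory of manifolds of the form $\mathbb R^n$. A *simplicial $C^\infty$-ring* is a finite product preserving functor from $\mathsf{CartSp}$ to the $\infty$-category $\mathcal S$ of spaces. These form an $\infty$-category $sC^\infty\mathsf{ring}$, whose compact objects are called *finitely presented*. Put
$$\mathcal D=sC^\infty\mathsf{ring}^{op},\qquad \mathcal G=sC^\infty\mathsf{ring}_{\mathrm{fp}}^{op}\subset\mathcal D,$$
and let $h:\mathsf{Man}\to\mathcal D$ send $M$ to the discrete $C^\infty$-ring $C^\infty(M)$.

We use superscripts on functor $\infty$-categories to indicate which limits are preserved:

- $\mathrm{lex}$: all finite limits;
- $\pi$: finite products;
- $\pitchfork$: the final object and transverse pullbacks;
- $\pi\mathrm{ad}$: finite products and pullbacks along open embeddings.

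**Theorem 1.1.1** ([CS19]; [Ste23], Subsections 1.1 and 3.2).

1. *The functor $h$ is fully faithful, takes values in $\mathcal G$, and preserves the final object and transverse pullbacks.*
2. *Let $\mathcal C$ be an idempotent complete $\infty$-category with finite limits. Then $\mathrm{Fun}^{\pitchfork}(\mathsf{Man},\mathcal C)=\mathrm{Fun}^{\pi\mathrm{ad}}(\mathsf{Man},\mathcal C)$, and both restriction functors*
$$\mathrm{Fun}^{\mathrm{lex}}(\mathcal G,\mathcal C)\longrightarrow \mathrm{Fun}^{\pitchfork}(\mathsf{Man},\mathcal C)\longrightarrow \mathrm{Fun}^{\pi}(\mathsf{CartSp},\mathcal C)$$
*are equivalences.*
3. *The admissible morphisms and coverings of Definition 3.3.1 make $\mathcal G$ a geometry, and $h$ exhibits it as a geometric envelope of the pregeometry of manifolds.*

The first equivalence in (2) is the defining property of the $\infty$-category $\mathsf dC^\infty\mathsf{Aff}$ of affine derived manifolds. Thus $h$ induces an equivalence $\mathsf dC^\infty\mathsf{Aff}\simeq sC^\infty\mathsf{ring}^{op}_{\mathrm{fp}}$.

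The difficult assertion is that $h$ preserves transverse pullbacks. The proofs in [CS19] and [Ste23] have three stages:

- Pushouts along effective epimorphisms are shown to be computed on underlying simplicial commutative algebras. In [Ste23] this rests on Appendix A.
- Koszul resolutions and the Tor spectral sequence then handle pullbacks over open subsets of $\mathbb R^n$.
- A spectrum functor is shown to be fully faithful on finitely presented objects, which makes the general case a local question.

Our proof uses none of these stages. For a submersion $X\to Z$ and any smooth map $Y\to Z$, we write down a contracting homotopy of the bar complex
$$\cdots\to C^\infty(X\times Z\times Y)\to C^\infty(X\times Y)\to C^\infty(X\times_ZY)\to0 .$$
It follows formally that $h$ preserves products and pullbacks along submersions. A single diagram of manifolds then shows that *every* functor with these two properties preserves transverse pullbacks.

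**Remark 1.1.2.** Several ingredients have antecedents.

- Borisov [Bor12] describes derived zero loci by bar constructions. Cosimplicial presentations also occur in [Par24] and in Section 4 of [Ste23].
- The homotopy belongs to the same circle of ideas as Ogneva's theorem that functions on a coordinate patch of $M$ form a projective Fréchet $C^\infty(M)$-module [Ogn14]. A closely related splitting for submersions of Cartesian spaces is Proposition 7.2 of [Zen26].
- Reductions of transverse pullbacks to simpler limits appear in Section 8 of [Mac17] and in [Par24], in settings where one may argue locally. Our reduction assumes no locality.
- We follow [CS19] and [Ste23] in using Kan extensions and in presenting manifolds as retracts of pullbacks of Cartesian spaces. Subsection 3.3 adapts the arguments for ordinary $C^\infty$-rings in Subsection 2.3 of [Ste23].

No result of these papers is assumed below. The separate theorems of [Ste23] on spectra and on corners are not reproved here.

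### 1.2 Overview of contents

Section 2 recalls the language of geometries and proves the formal universal property of $\mathsf{CartSp}\to\mathcal G$. In Section 3, Subsections 3.1 and 3.2 show that $h$ preserves transverse pullbacks, Subsection 3.3 treats the geometry structure, and Subsection 3.4 assembles the proof of Theorem 1.1.1.

### Notation, conventions and preliminaries

Manifolds are Hausdorff, second countable, without boundary and of bounded dimension. They may be empty. Target $\infty$-categories are taken to be small, which can be arranged by enlarging the universe. For $X\in\mathcal D$ we write $\mathcal O(X)$ for the corresponding simplicial $C^\infty$-ring, so that $\mathrm{Hom}_{\mathcal D}(X,h\mathbb R^n)\simeq\mathcal O(X)(\mathbb R^n)$ by Yoneda's lemma.

We use the following standard facts.

**(A)** The $\infty$-category $sC^\infty\mathsf{ring}$ is presentable, its sifted colimits are computed objectwise, and $h|_{\mathsf{CartSp}}$ is fully faithful and preserves finite products ([HTT], 5.5.8.10). In particular, the free objects $C^\infty(\mathbb R^n)$ are compact, and evaluation at $\mathbb R$ detects sifted colimits. The functor $\pi_0$ is left adjoint to the inclusion of ordinary $C^\infty$-rings ([HTT], 5.5.8.26).

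**(B)** Let $\mathcal E_0\subset\mathcal E$ be a full subcategory. Restriction is an equivalence from the functors on $\mathcal E$ that are right Kan extended from $\mathcal E_0$ to the functors on $\mathcal E_0$ that admit a right Kan extension. Any functor $H$ on $\mathcal E$ maps to the right Kan extension of $H|_{\mathcal E_0}$, if this exists, by a transformation that is an equivalence on $\mathcal E_0$ ([HTT], Subsection 4.3.2). Kan extensions are always pointwise.

**(C)** The homotopy groups of the realization of a simplicial abelian group are the homology groups of its complex with differential $\sum(-1)^id_i$ ([GJ99], III.2).

**(D)** Every manifold $M$ embeds in some $\mathbb R^n$, where it has an open neighbourhood $U$ with a retraction $U\to M$ that is a submersion. Every open subset of a manifold has the form $\{\chi>0\}$ for a smooth function $\chi\geq0$ ([GP74], [MR91]).

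**(E)** The compact objects among ordinary $C^\infty$-rings are the quotients $C^\infty(\mathbb R^n)/(f_1,\dots,f_k)$ ([MR91], Chapter I; [AR94], Chapter 3).

## 2 Geometries and Lawvere theories

This section is formal. We fix the terminology of part (3) of the theorem and prove that the composite of the two functors in part (2) is an equivalence.

### 2.1 Basic notions

**Definition 2.1.1** ([DAGV]; [Ste23], Subsection 2.1). An *admissibility structure* on an $\infty$-category is a class of morphisms, called *admissible*, with the following properties.

- It contains the equivalences and is stable under retracts.
- Pullbacks of admissible morphisms exist and are admissible.
- If $g$ is admissible, then $gk$ is admissible if and only if $k$ is.

A *pregeometry* is an $\infty$-category with finite products, an admissibility structure, and a Grothendieck topology generated by coverings consisting of admissible morphisms. A *geometry* is required in addition to be idempotent complete and to have finite limits.

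A *transformation of pregeometries* is a functor preserving finite products, pullbacks along admissible morphisms, admissible morphisms and admissible coverings. A *transformation of geometries* is required in addition to be left exact.

We regard $\mathsf{Man}$ as a pregeometry by means of open embeddings and open covers.

**Definition 2.1.2.** A transformation of pregeometries from $\mathcal T$ to a geometry $\mathcal E$ *exhibits a geometric envelope* if, for every geometry $\mathcal E'$, restriction is an equivalence from the $\infty$-category of transformations of geometries $\mathcal E\to\mathcal E'$ to that of transformations of pregeometries $\mathcal T\to\mathcal E'$. Both are full subcategories of the respective functor $\infty$-categories.

### 2.2 The Lawvere theory of Cartesian spaces

**Lemma 2.2.1.** *The $\infty$-category $\mathcal G$ is the closure of the objects $h\mathbb R^n$ under finite limits and retracts in $\mathcal D$.*

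*Proof.* Compact objects are stable under finite colimits and retracts, so the closure lies in $\mathcal G$.

Conversely, a simplicial $C^\infty$-ring $A$ is the colimit of the objects $C^\infty(\mathbb R^n)$ mapping to it, since this already holds in $\mathrm{Fun}(\mathsf{CartSp},\mathcal S)$. Exhausting the indexing simplicial set by its finite simplicial subsets writes $A$ as a filtered colimit of finite colimits of such objects ([HTT], Subsection 4.2.3). If $A$ is compact, its identity factors through one of these finite colimits. $\square$

**Proposition 2.2.2.** *Let $\mathcal C$ be idempotent complete with finite limits. Every $F\in\mathrm{Fun}^\pi(\mathsf{CartSp},\mathcal C)$ has a right Kan extension $\overline F:\mathcal G\to\mathcal C$, and $\overline F$ is left exact. The restriction $\mathrm{Fun}^{\mathrm{lex}}(\mathcal G,\mathcal C)\to\mathrm{Fun}^\pi(\mathsf{CartSp},\mathcal C)$ is an equivalence.*

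*Proof.* Let $j:\mathcal C\to\mathsf{PShv}(\mathcal C)$ be the Yoneda embedding, and let $R:\mathcal D\to\mathsf{PShv}(\mathcal C)$ be the right Kan extension of $jF$. For $c\in\mathcal C$, the functor $F_c=\mathrm{Hom}_{\mathcal C}(c,F(-))$ is a simplicial $C^\infty$-ring. The colimit presentation of $\mathcal O(X)$ used above gives equivalences, natural in $X$,
$$R(X)(c)\simeq\lim_{X\to h\mathbb R^n}F_c(\mathbb R^n)\simeq\mathrm{Hom}_{sC^\infty\mathsf{ring}}(\mathcal O(X),F_c).$$
Hence $R$ preserves limits. The essential image of $j$ is stable under finite limits and retracts, so by Lemma 2.2.1 the restriction $R|_{\mathcal G}$ factors through $\mathcal C$. This gives $\overline F$.

Now let $H:\mathcal G\to\mathcal C$ be left exact, with restriction $F$. The map $H\to\overline F$ is a transformation of left exact functors and an equivalence on each $h\mathbb R^n$, so it is an equivalence by Lemma 2.2.1. The left exact functors are therefore exactly the right Kan extensions of product preserving ones, and (B) applies. $\square$

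## 3 Derived $C^\infty$-geometry

So far we know only that $h$ preserves products of Cartesian spaces. We now enlarge the class of limits it is known to preserve.

### 3.1 Pullbacks along submersions

**Construction 3.1.1.** Let $f:X\to Z$ be a submersion and $g:Y\to Z$ a smooth map. For $p\geq-1$ put
$$K^p(f,g)=\{(x,z_0,\dots,z_{p+1},y)\in X\times Z^{p+2}\times Y\ :\ z_0=f(x),\ z_{p+1}=g(y)\}.$$
Then $K^{-1}\cong X\times_ZY$, and $K^p\cong X\times Z^p\times Y$ for $p\geq0$. For $0\le i\le p$, let the $i$-th coface $K^{p-1}\to K^p$ repeat $z_i$, and let the $i$-th codegeneracy $K^{p+1}\to K^p$ delete $z_{i+1}$. This is a coaugmented cosimplicial manifold, the usual cobar construction.

**Lemma 3.1.2.** *The diagram $hK^\bullet(f,g)$ is a limit diagram in $\mathcal D$.*

*Proof.* By (A) and (C), it suffices to show that the augmented complex $C^\infty(K^\bullet)$, with differential $\partial=\sum(-1)^id_i$, is exact.

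Since $f$ is a submersion, $X$ is covered by open sets $X_\alpha\cong W_\alpha\times Z_\alpha$ on which $f$ is the projection to an open set $Z_\alpha\subset Z$. Let $\tau_\alpha:X_\alpha\times Z_\alpha\to X_\alpha$ be the map $((w,z'),z)\mapsto(w,z)$. Then
$$f(\tau_\alpha(x,z))=z,\qquad \tau_\alpha(x,f(x))=x.$$
After refining the cover, choose a locally finite partition of unity $\{\rho_\alpha\}$ on $X$ with $\rho_\alpha$ compactly supported in $X_\alpha$. Choose $\beta_\alpha\in C^\infty(Z)$ supported in $Z_\alpha$ and equal to $1$ on the compact set $f(\operatorname{supp}\rho_\alpha)$.

For $p\geq-1$, define $s:C^\infty(K^p)\to C^\infty(K^{p+1})$ by
$$(s\varphi)(x,z_0,\dots,z_{p+2},y)=\sum_\alpha\rho_\alpha(x)\,\beta_\alpha(z_1)\,\varphi\big(\tau_\alpha(x,z_1),z_1,\dots,z_{p+2},y\big).$$
The $\alpha$-th summand is defined where $(x,z_1)\in X_\alpha\times Z_\alpha$, and there the argument of $\varphi$ lies in $K^p$. It extends smoothly by zero, and the sum is locally finite.

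Applying $d_0$ sets $z_1=z_0=f(x)$. In that case $\tau_\alpha(x,z_1)=x$ and $\rho_\alpha(x)\beta_\alpha(z_1)=\rho_\alpha(x)$, so
$$d_0s=\mathrm{id}.$$
For $0\le i\le p$, repeating $z_{i+1}$ changes neither $x$ nor $z_1$, and it acts on the argument of $\varphi$ as the $i$-th coface. So
$$d_{i+1}s=s\,d_i.$$
These identities give $\partial s+s\partial=\mathrm{id}$ in degrees $p\geq0$, and $\partial s=\mathrm{id}$ in degree $-1$. $\square$

**Lemma 3.1.3.** *In Construction 3.1.1, suppose that $h$ preserves all finite products of copies of $X$, $Y$ and $Z$. Then $h$ preserves the pullback $X\times_ZY$.*

*Proof.* Projection to the first coordinate gives a square of coaugmented cosimplicial manifolds with constant lower row:
$$\begin{array}{ccc}K^\bullet(f,g)&\longrightarrow&K^\bullet(\mathrm{id}_Z,g)\\ \downarrow&&\downarrow\\ X&\overset f\longrightarrow&Z.\end{array}$$
In degree $p\geq0$ the upper map is $f\times\mathrm{id}_{Z^p\times Y}$, so by hypothesis $h$ carries the square to a pullback.

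The functor $h$ also carries all four corners to limit diagrams. For the upper two this is Lemma 3.1.2, and for the lower two it holds because $\boldsymbol\Delta$ is weakly contractible. Since limits commute with pullbacks, $h$ carries the square in degree $-1$ to a pullback. That square is the one defining $X\times_ZY$. $\square$

By (D), every open set $U=\{\chi>0\}\subset\mathbb R^n$ is a pullback of Cartesian spaces along an open embedding:
$$\begin{array}{ccc}U&\overset{\log\chi}\longrightarrow&\mathbb R\\ \downarrow&&\ \ \downarrow{\scriptstyle\exp}\\ \mathbb R^n&\overset\chi\longrightarrow&\mathbb R.\end{array}\tag{$*$}$$
Moreover, every manifold is a retract of such a $U$.

**Proposition 3.1.4.** *The functor $h$ preserves finite products and pullbacks along submersions. It takes values in $\mathcal G$ and is fully faithful.*

*Proof.* By (A), $h$ preserves the final object, and Lemma 3.1.3 applies whenever $X$, $Y$ and $Z$ are Cartesian spaces. So $h$ preserves the pullback $(*)$, and also the product of two such pullbacks, for open sets $U$ and $U'$. Since products commute with pullbacks, $h(U\times U')\to hU\times hU'$ is an equivalence.

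For arbitrary manifolds $M$ and $M'$, the map $h(M\times M')\to hM\times hM'$ is a retract of one of these equivalences. Thus $h$ preserves finite products, and Lemma 3.1.3 now applies to every submersion.

By $(*)$, each $hM$ is a retract of a pullback of objects $h\mathbb R^n$, so it lies in $\mathcal G$. Finally, the map $C^\infty(M,N)\to\mathrm{Hom}_{\mathcal D}(hM,hN)$ is an equivalence for $N=\mathbb R^n$ by Yoneda's lemma. It is then an equivalence for $N=U$ by $(*)$, and for all $N$ by passing to retracts. $\square$

### 3.2 Transverse pullbacks

The passage from submersions to transverse maps involves no $C^\infty$-rings. We thicken one of the two maps to a submersion, as in the proof of the transversality homotopy theorem ([GP74], Chapter 2), and then remove a critical locus.

**Proposition 3.2.1.** *Let $\mathcal C$ have finite limits, and let $H:\mathsf{Man}\to\mathcal C$ preserve finite products and pullbacks along submersions. Then $H$ preserves transverse pullbacks.*

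*Proof.* Call a square of manifolds *good* if $H$ carries it to a pullback. Since $H$ preserves products, the square defining a fibre product $X\times_ZY$ is good if and only if the square presenting it as $(X\times Y)\times_{Z\times Z}Z$ is good.

Let $f:X\to Z$ and $g:Y\to Z$ be transverse, with pullback $P$. By (D), choose an embedding $Z\subset V=\mathbb R^k$ and a submersive retraction $r:U\to Z$ of an open neighbourhood. Put
$$Y'=\{(y,v)\in Y\times V: g(y)+v\in U\},\qquad g'(y,v)=r(g(y)+v).$$
Then $g':Y'\to Z$ is a submersion that restricts to $g$ on $Y\times\{0\}$. Let $P'=X\times_ZY'$, a closed submanifold of $X\times Y'$, and let $t:X\times Y'\to V$ be the projection.

The tangent space of $P'$ at a point $(x,y,0)$ consists of the triples $(\xi,\eta,v)$ with
$$df(\xi)-dg(\eta)=dr(v).$$
By transversality, this equation can be solved for every $v$. So the set $\Sigma$ of critical points of $t|_{P'}$ is disjoint from $t^{-1}(0)$. It is closed in $X\times Y'$, so $N=(X\times Y')\setminus\Sigma$ is an open neighbourhood of $X\times Y\times\{0\}$.

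We obtain a diagram of pullback squares of manifolds
$$\begin{array}{ccccc}
P&\longrightarrow&X\times Y&\longrightarrow&\{0\}\\
\downarrow&\mathrm{I}&\downarrow&\mathrm{II}&\downarrow\\
P'\cap N&\longrightarrow&N&\overset t\longrightarrow&V\\
\downarrow&\mathrm{III}&\downarrow\\
P'&\longrightarrow&X\times Y'\\
\downarrow&\mathrm{IV}&\downarrow\\
Z&\overset{\Delta}\longrightarrow&Z\times Z.
\end{array}$$
Both $N\to V$ and $P'\cap N\to V$ are submersions. So II and the rectangle formed by I and II are good, and hence I is good. Square III is a pullback along an open embedding, so it is good. Square IV is good by the first paragraph, because $g'$ is a submersion.

The composite of I, III and IV is therefore good. It presents $P$ as $(X\times Y)\times_{Z\times Z}Z$, and we conclude by the first paragraph. $\square$

Propositions 3.1.4 and 3.2.1 together prove part (1) of Theorem 1.1.1.

### 3.3 Localizations and coverings

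This subsection is needed only for part (3). Write $\mathbb R^\times=\mathbb R\setminus\{0\}$.

**Definition 3.3.1.** For $X\in\mathcal G$ and $a\in\pi_0\mathcal O(X)$, let $X_a\to X$ be the pullback of $h\mathbb R^\times\to h\mathbb R$ along the map $X\to h\mathbb R$ classifying $a$. A morphism is *admissible* if it is equivalent to one of this form. A family of admissible morphisms with target $X$ is a *covering* if it is jointly surjective on the set of real points
$$|X|=\mathrm{Hom}_{\mathcal G}(h\mathbb R^0,X)=\mathrm{Hom}(\pi_0\mathcal O(X),\mathbb R).$$

It is useful to describe these notions in coordinates. The functor $\pi_0$ preserves compact objects, because its right adjoint preserves filtered colimits. So by (E) we may choose a presentation
$$\pi_0\mathcal O(X)\cong C^\infty(\mathbb R^n)/(f_1,\dots,f_k).$$
The generators define a map $X\to h\mathbb R^n$, which identifies $|X|$ with the common zero set of the $f_j$.

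For $W\subset\mathbb R^n$ open, put $X|_W=X\times_{h\mathbb R^n}hW$. If $\tilde a\in C^\infty(\mathbb R^n)$ lifts $a$, then Proposition 3.1.4 gives $X_a\simeq X|_{\{\tilde a\neq0\}}$. By (D), the admissible morphisms with target $X$ are therefore exactly the maps $X|_W\to X$. A family $\{X|_{W_i}\to X\}$ is a covering exactly when $|X|\subset\bigcup W_i$.

**Lemma 3.3.2.** *The map $X_a\to X$ is a monomorphism. A map $Y\to X$ in $\mathcal D$ factors through it if and only if $a$ becomes invertible in $\pi_0\mathcal O(Y)$.*

*Proof.* By base change, it suffices to treat $h\mathbb R^\times\to h\mathbb R$. This map is a monomorphism because $h$ preserves the pullback $\mathbb R^\times\times_{\mathbb R}\mathbb R^\times=\mathbb R^\times$.

The manifold $\mathbb R^\times$ is also the fibre of the multiplication $\mathbb R^2\to\mathbb R$ over the regular value $1$, and $h$ preserves this fibre. So $a:Y\to h\mathbb R$ lifts if and only if $ab=1$ for some $b\in\pi_0\mathcal O(Y)$. $\square$

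**Remark 3.3.3.** Definition 3.3.1 agrees with the one in Subsection 3.1 of [Ste23]. Indeed, the lemma says that $\mathcal O(X)\to\mathcal O(X_a)$ is the localization at $a$. The covering condition there is that the germ determined ideal generated by the $a_i$ contains $1$. The germ determined ideal generated by an ideal $J\subset C^\infty(\mathbb R^n)$ consists of the functions whose germ lies in $J_x$ at every common zero $x$ of $J$, so it contains $1$ exactly when $J$ has no common zero. For $J=(f_j,\tilde a_i)$, this is our covering condition.

**Proposition 3.3.4.** *Definition 3.3.1 makes $\mathcal G$ a geometry and $h$ a transformation of pregeometries.*

*Proof.* By Lemma 2.2.1, $\mathcal G$ has finite limits and is idempotent complete. Admissible morphisms clearly include the equivalences and are stable under pullback. We check the remaining conditions.

*Composition.* Since $\pi_0$ preserves pushouts, $\pi_0\mathcal O(X|_W)=C^\infty(W)/(f_1,\dots,f_k)$. Any element $b$ of this ring thus lifts to some $\tilde b\in C^\infty(W)$. Then $(X|_W)_b\simeq X|_{\{\tilde b\neq0\}}$, which is admissible over $X$.

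*Cancellation.* If $g$ and $gk$ are admissible, then $k$ is the pullback of $gk$ along the monomorphism $g$, so $k$ is admissible.

*Retracts.* Let $u:Y'\to Y$ be a retract of $X_a\to X$, with maps $i:Y\to X$ and $r:X\to Y$ on targets. Then $u$ is a monomorphism, and it factors through $Y_{i^*a}$. Conversely, the composite $Y_{i^*a}\to X_a\to Y'$ lies over $ri\simeq\mathrm{id}_Y$. So $Y'$ and $Y_{i^*a}$ are the same subobject of $Y$.

The coverings form a pretopology because $X\mapsto|X|$ preserves pullbacks. Finally, $h$ carries an open embedding $\{\chi\neq0\}\subset M$ to $(hM)_\chi\to hM$, and it preserves coverings because $|hM|=M$. It preserves the required limits by Proposition 3.1.4. $\square$

**Proposition 3.3.5.** *Let $\mathcal E$ be a geometry and $H:\mathcal G\to\mathcal E$ a left exact functor. Then $H$ is a transformation of geometries if and only if $Hh$ is a transformation of pregeometries.*

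*Proof.* The forward implication follows from Proposition 3.3.4. Suppose that $Hh$ is a transformation of pregeometries. Every admissible morphism of $\mathcal G$ is a pullback of $h\mathbb R^\times\to h\mathbb R$, so $H$ preserves admissible morphisms.

Let $\{X|_{W_i}\to X\}$ be a covering. The sets $W_i$ and the set $W'=\{\sum f_j^2\neq0\}$ together cover $\mathbb R^n$. By base change, the objects $H(X|_{W_i})$ and $H(X|_{W'})$ together cover $H(X)$.

It remains to discard $H(X|_{W'})$. The element $\sum f_j^2$ vanishes in $\pi_0\mathcal O(X)$, so the map $X\to h\mathbb R$ classifying it factors through $h\{0\}$. Hence $X|_{W'}$ maps to $h(\{0\}\times_{\mathbb R}\mathbb R^\times)=h\emptyset$. The empty family covers $\emptyset$, so it covers $H(h\emptyset)$, and by base change it covers $H(X|_{W'})$. By transitivity of coverings, the objects $H(X|_{W_i})$ alone cover $H(X)$. $\square$

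### 3.4 The proof of Theorem 1.1.1

*Proof.* Part (1) was proved in Subsections 3.1 and 3.2.

For (2), let $F\in\mathrm{Fun}^\pi(\mathsf{CartSp},\mathcal C)$, and let $\overline F$ be its left exact right Kan extension from Proposition 2.2.2. Since $h$ is fully faithful, $\overline Fh$ is a right Kan extension of $F$ to $\mathsf{Man}$. By (1), it lies in $\mathrm{Fun}^\pitchfork(\mathsf{Man},\mathcal C)$, which is contained in $\mathrm{Fun}^{\pi\mathrm{ad}}(\mathsf{Man},\mathcal C)$.

Conversely, let $H\in\mathrm{Fun}^{\pi\mathrm{ad}}(\mathsf{Man},\mathcal C)$ have restriction $F$. The map $H\to\overline Fh$ is an equivalence on Cartesian spaces. Both functors preserve the pullbacks $(*)$, so it is an equivalence on open subsets of Cartesian spaces. Passing to retracts, it is an equivalence on all manifolds.

Thus $\mathrm{Fun}^{\pitchfork}(\mathsf{Man},\mathcal C)$ and $\mathrm{Fun}^{\pi\mathrm{ad}}(\mathsf{Man},\mathcal C)$ both consist exactly of the right Kan extensions of product preserving functors on $\mathsf{CartSp}$. By (B), the second functor in (2) is an equivalence. The composite is an equivalence by Proposition 2.2.2, so the first functor is one as well.

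For (3), Proposition 3.3.4 shows that $\mathcal G$ is a geometry and that $h$ is a transformation of pregeometries. For any geometry $\mathcal E$, part (2) gives an equivalence $\mathrm{Fun}^{\mathrm{lex}}(\mathcal G,\mathcal E)\simeq\mathrm{Fun}^{\pi\mathrm{ad}}(\mathsf{Man},\mathcal E)$. By Proposition 3.3.5, it identifies the transformations of geometries with the transformations of pregeometries. $\square$

## References

[AR94] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[BN11] D. Borisov and J. Noel, *Simplicial approach to derived differential manifolds*, arXiv:1112.0033.

[Bor12] D. Borisov, *Derived manifolds and Kuranishi models*, arXiv:1212.1153.

[CS19] D. Carchedi and P. Steffens, *On the universal property of derived manifolds*, arXiv:1905.06195.

[DAGV] J. Lurie, *Derived Algebraic Geometry V: Structured Spaces*, arXiv:0905.0459.

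[GJ99] P. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[GP74] V. Guillemin and A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[Mac17] A. W. Macpherson, *The universal property of derived geometry*, arXiv:1701.08359.

[MR91] I. Moerdijk and G. E. Reyes, *Models for Smooth Infinitesimal Analysis*, Springer, 1991.

[Ogn14] O. Ogneva, *Detailed proof of a theorem on coincidence of homological dimensions of Fréchet algebras of smooth functions on a manifold with the dimension of the manifold*, arXiv:1405.4094.

[Par24] J. Pardon, *Representability in non-linear elliptic Fredholm analysis*, arXiv:2401.00184.

[Spi10] D. I. Spivak, *Derived smooth manifolds*, Duke Math. J. 153 (2010), 55–128.

[Ste23] P. Steffens, *Derived $C^\infty$-Geometry I: Foundations*, arXiv:2304.08671.

[Zen26] Q. Zeng, *Nonflatness of smooth submersions in target dimension at least three*, arXiv:2612.02522.
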